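\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\rd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[A short proof of the $L^2$ Ahlfors--Beurling inequality]
{A short proof of the $L^2$ Ahlfors--Beurling inequality in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wang and Zhang recently proved that the logarithmic or Newtonian potential $u_\Omega$ of a set $\Omega\subset\R^N$ ($N\geq2$) of finite positive measure satisfies
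\[
    \int_\Omega\abs{\nabla u_\Omega}^2\,\rd x
    \leq\frac{1}{2N\abs{\mathbb{S}^{N-1}}}\iint_{\Omega\times\Omega}\frac{\rd x\,\rd y}{\abs{x-y}^{N-2}},
\]
and that balls are the only extremal sets. We give a short variational proof, in which the inequality and its equality case come from a single observation: unless the set is a ball, the deficit can be lowered by removing mass. This follows from a pointwise estimate of Ahlfors--Beurling type and the minimum principle. No integral geometry, convexity or symmetrization is used. In the plane, the same argument shows that discs maximize every $L^p(\Omega)$ norm of the Cauchy transform at fixed area.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

For a measurable set $\Omega\subset\C$ of finite positive area, consider the Cauchy transform
\[
    \Cc_\Omega(\zeta)=\frac1\pi\int_\Omega\frac{\rd A(z)}{\zeta-z}.
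\]
Ahlfors and Beurling \cite{AB} showed that $\abs{\Cc_\Omega}^2\leq\abs{\Omega}/\pi$ at every point. Fleeman and Khavinson \cite{FK} conjectured that the mean of $\abs{\Cc_\Omega}^2$ over $\Omega$ is at most half of this bound. Wang and Zhang \cite{WZ} proved the conjecture, together with a version in every dimension. In this note we show that their theorem, including the factor $\frac12$ and the equality case, can be deduced from the pointwise estimate.

Fix $N\geq2$ and write $\omega=\abs{\mathbb{S}^{N-1}}$. Let $\Gamma$ be the fundamental solution of the Laplacian, so that $\Gamma(z)=\frac1{2\pi}\log\abs{z}$ for $N=2$ and $\Gamma(z)=-\abs{z}^{2-N}/((N-2)\omega)$ for $N\geq3$. Its gradient is
\[
    K(z)=\frac{z}{\omega\abs{z}^N}.
\]
The potential of a set $\Omega\subset\R^N$ of finite measure is $u_\Omega=\Gamma*\chi_\Omega$. When $N=2$, the kernel is replaced by $\Gamma(x-y)-\frac1{2\pi}\log(1+\abs{y})$ to ensure convergence. In either case $\nabla u_\Omega=K*\chi_\Omega$.

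\begin{theorem}[Wang--Zhang {\cite[Theorem~1.1]{WZ}}]\label{thm:main}
Let $\Omega\subset\R^N$ be measurable, with $0<\abs{\Omega}<\infty$. Then
\begin{equation}\label{eq:main}
    \int_\Omega\abs{\nabla u_\Omega}^2\,\rd x
    \leq\frac{1}{2N\omega}\iint_{\Omega\times\Omega}\frac{\rd x\,\rd y}{\abs{x-y}^{N-2}},
\end{equation}
and the two sides agree exactly when $\Omega$ differs from a ball by a null set. Equivalently,
\begin{enumerate}[(i)]
\item $\displaystyle\int_\Omega\abs{\Cc_\Omega}^2\,\rd A\leq\frac{\abs{\Omega}^2}{2\pi}$ when $N=2$;
\item $\displaystyle\int_\Omega\abs{\nabla u_\Omega}^2\,\rd x\leq\frac{N-2}{2N}\int_{\R^N}\abs{\nabla u_\Omega}^2\,\rd x$ when $N\geq3$.
\end{enumerate}
\end{theorem}

The proof in \cite{WZ} has two parts. The first obtains an identity for the deficit from Bessel's inequality for ray lengths, a computation on each line, and a Blaschke--Petkantschin formula. The second treats equality. It shows that an extremal set has an open convex representative, that its ray lengths are continuous, that its potential is quadratic inside, and finally that the potential is radial. The argument below replaces both parts, and it needs no separate rigidity analysis. It does not recover the deficit identity \cite[Theorem~1.2]{WZ}.

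We call $f\in L^1(\R^N)$ a \emph{density} if $0\leq f\leq1$, and we identify functions that agree a.e. For $f\in L^1\cap L^\infty(\R^N)$, put
\[
    F_f=K*f,\qquad
    V_f(x)=\frac{1}{N\omega}\int_{\R^N}\frac{f(y)\,\rd y}{\abs{x-y}^{N-2}},\qquad
    \D(f)=\int_{\R^N}f\Big(\frac12V_f-\abs{F_f}^2\Big)\,\rd x.
\]
Thus \eqref{eq:main} reads $\D(\chi_\Omega)\geq0$. We prove it directly in the following more general form, which is \cite[Theorem~5.1]{WZ}.

\begin{theorem}\label{thm:densities}
Every density $f$ satisfies $\D(f)\geq0$. Equality holds if and only if $f=0$ or $f$ is the characteristic function of a ball.
\end{theorem}

The idea is as follows. The pointwise estimate says that
\[
    P_f:=V_f-\abs{F_f}^2\geq0,
\]
and $P_f$ is positive everywhere unless $f$ is zero or the characteristic function of a ball. Differentiating $\D$ turns $\frac12V_f$ into $V_f$, so the first variation of $\D$ is $P_f-\psi$, where $\psi$ is the potential of a distribution of dipoles on the support of $f$. Such a potential carries no net charge, and the minimum principle prevents it from dominating a positive $P_f$ on that support. So there is a place where removing mass lowers $\D$. It remains to minimize $\D$ among the densities below a given one.

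Wang and Zhang ask for which $p$ the ball maximizes $\norm{\nabla u_\Omega}_{L^p(\Omega)}$ at fixed volume, and they show that it fails to do so when $N\geq3$ and $p$ is large \cite[Remark~4.3]{WZ}. As a by-product, our argument answers this question in the plane.

\begin{theorem}\label{thm:Lp}
Let $\Omega\subset\C$ be measurable, with $0<\abs{\Omega}<\infty$. Then
\begin{equation}\label{eq:distribution}
    \abs{\{\zeta\in\Omega:\abs{\Cc_\Omega(\zeta)}>t\}}\leq\big(\abs{\Omega}-\pi t^2\big)_+\qquad(t\geq0).
\end{equation}
Consequently, for $0<p<\infty$,
\begin{equation}\label{eq:Lp}
    \int_\Omega\abs{\Cc_\Omega}^p\,\rd A\leq\frac{2\abs{\Omega}}{p+2}\Big(\frac{\abs{\Omega}}{\pi}\Big)^{p/2},
\end{equation}
and equality holds in \eqref{eq:Lp} exactly when $\Omega$ differs from a disc by a null set.
\end{theorem}

The estimate $P_f\geq0$ is not new. For $N=2$ it is the inequality of \cite{AB}. For $N\geq3$, at points outside the support, it is due to Gustafsson and Putinar \cite{GP}, and it was sharpened by Tkachev \cite{Tk05,Tk18}. We include a proof, by the same kind of bathtub comparison with a ball as in \cite{Tk05}. Passing from sets to densities to gain compactness is a standard device; see, for example, \cite{BCT}. The virial computation \eqref{eq:ball} also appears in \cite[Remark~3.4]{WZ}. To our knowledge, the passage from the pointwise to the integral inequality (Proposition~\ref{prop:remove}) and Theorem~\ref{thm:Lp} for $p\neq2$ are new.

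Section~\ref{sec:proof} contains the complete proof of Theorems~\ref{thm:main} and~\ref{thm:densities}. Section~\ref{sec:plane}, which is not needed for them, proves Theorem~\ref{thm:Lp}.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:densities}}\label{sec:proof}

\subsection{Preliminaries}

Let $h\in L^1\cap L^\infty(\R^N)$. The convolution of $h$ with $K$, with $\abs{K}$, or (if $N\geq3$) with $\abs{z}^{2-N}$ is continuous and tends to zero at infinity. Indeed, each of these kernels is the sum of a continuous function vanishing at infinity and a function of arbitrarily small $L^1$ norm. For $N=2$, the function $V_h$ is constant. Hence $F_h$ and $V_h$ are always bounded and continuous, and all uses of Fubini's theorem below are justified. We write $B_R$ for the open ball of radius $R$ about the origin.

\begin{lemma}\label{lem:pointwise}
Let $f\neq0$ be a density that is not the characteristic function of a ball. Then
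\[
    P_f>0\ \text{ on }\R^N
    \qquad\text{and}\qquad
    \liminf_{\abs{x}\to\infty}\abs{x}^{N-2}P_f(x)>0.
\]
\end{lemma}

\begin{proof}
Fix $x$, and set
\[
    a=-NF_f(x)=\frac N\omega\int_{\R^N}\frac{z}{\abs{z}^N}f(x+z)\,\rd z,
    \qquad q(z)=\frac{\abs{z}^2-2\ip{a}{z}}{\abs{z}^N}.
\]
The set $B=\{q<0\}$ is the open ball with center $a$ and radius $\abs{a}$ (empty if $a=0$). By the definitions of $V_f$ and $a$,
\[
    \int_{\R^N}f(x+z)q(z)\,\rd z=N\omega V_f(x)-\frac{2\omega}{N}\abs{a}^2,
\]
while polar coordinates give
\[
    \int_Bq\,\rd z
    =\int_{\{\ip{a}{\theta}>0\}}\int_0^{2\ip{a}{\theta}}\big(r-2\ip{a}{\theta}\big)\,\rd r\,\rd\theta
    =-\int_{\mathbb{S}^{N-1}}\ip{a}{\theta}^2\,\rd\theta
    =-\frac{\omega}{N}\abs{a}^2.
\]
Subtracting, we obtain
\begin{equation}\label{eq:bathtub}
    N\omega P_f(x)=\int_{\R^N}\big(f(x+z)-\chi_B(z)\big)\,q(z)\,\rd z.
\end{equation}
The integrand is nonnegative because $0\leq f\leq1$. It does not vanish a.e., because $q\neq0$ a.e.\ and $f\neq\chi_{x+B}$. Thus $P_f(x)>0$.

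Let $M=4N\norm{F_f}_{L^\infty}\geq4\abs{a}$. If $\abs{z}>M$, then $q(z)\geq\frac12\abs{z}^{2-N}$ and $z\notin B$. So \eqref{eq:bathtub} yields
\[
    2N\omega\abs{x}^{N-2}P_f(x)\geq\int_{\{\abs{y-x}>M\}}\frac{\abs{x}^{N-2}}{\abs{y-x}^{N-2}}f(y)\,\rd y.
\]
By Fatou's lemma, the lower limit of the right-hand side as $\abs{x}\to\infty$ is at least $\int f>0$.
\end{proof}

\begin{lemma}\label{lem:dipole}
Let $X\in L^1\cap L^\infty(\R^N;\R^N)$ vanish a.e.\ outside a nonempty closed set $S$, and let
\begin{equation}\label{eq:psi}
    \psi(x)=\int_{\R^N}\ip{K(y-x)}{X(y)}\,\rd y.
\end{equation}
If $P$ is a positive continuous function on $\R^N$ with $\liminf_{\abs{x}\to\infty}\abs{x}^{N-2}P(x)>0$, then $\psi<P$ at some point of $S$.
\end{lemma}

\begin{proof}
The function $\psi$ is continuous, tends to zero at infinity, and is harmonic outside $S$. Suppose that $\psi\geq P$ on $S$. After a translation we have $0\in S$, so $\psi>0$ on $\overline{B_\rho}$ for some $\rho>0$. By the hypotheses on $P$, there is $\varepsilon>0$ such that
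\[
    w:=\psi-\varepsilon\abs{x}^{2-N}\geq0\qquad\text{on }\partial B_\rho\cup(S\setminus B_\rho).
\]
Thus $w$ is bounded and harmonic in the open set $U=\R^N\setminus(S\cup\overline{B_\rho})$, and nonnegative on $\partial U$. If $N\geq3$, then $w\to0$ at infinity, and the minimum principle gives $w\geq0$ in $U$. If $N=2$, we reach the same conclusion by applying the minimum principle to $w+\eta\log(\abs{x}/\rho)$ and letting $\eta\downarrow0$. Hence $\psi\geq\varepsilon\abs{x}^{2-N}$ whenever $\abs{x}\geq\rho$.

On the other hand, $\abs{K}$ is radially decreasing, so $\int_{B_R}\abs{K(y-x)}\,\rd x\leq\int_{B_R}\abs{K}\,\rd z=R$ for every $y$. For all $R>\rho$ we therefore get
\[
    \frac{\varepsilon\omega}{2}(R^2-\rho^2)\leq\int_{B_R}\abs{\psi}\,\rd x\leq R\,\norm{X}_{L^1},
\]
which is false for large $R$.
\end{proof}

\subsection{The inequality and the equality case}

\begin{proposition}\label{prop:remove}
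Let $f\neq0$ be a density that is not the characteristic function of a ball. Then there is a density $g\leq f$ with $\D(g)<\D(f)$.
\end{proposition}

\begin{proof}
Define $\psi$ by \eqref{eq:psi} with $X=2fF_f$. For $h\in L^1\cap L^\infty$, the function $t\mapsto\D(f+th)$ is a polynomial. Fubini's theorem gives $\int fV_h=\int hV_f$ and $2\int f\ip{F_f}{F_h}=\int h\psi$, so its derivative at $t=0$ is
\[
    \int_{\R^N}h\Big(\frac12V_f-\abs{F_f}^2\Big)\,\rd x
    +\int_{\R^N}f\Big(\frac12V_h-2\ip{F_f}{F_h}\Big)\,\rd x
    =\int_{\R^N}h\,(P_f-\psi)\,\rd x.
\]
By Lemmas~\ref{lem:pointwise} and~\ref{lem:dipole}, the open set $A=\{\psi<P_f\}$ meets the support $S$ of the measure $f\,\rd x$. Hence $\int_Af\,\rd x>0$, and the derivative is negative for $h=-f\chi_A$. Take $g=(1-t\chi_A)f$ with $t>0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:densities}]
Clearly $\D(0)=0$. If $B$ is a ball, which we may center at the origin, then $F_{\chi_B}(x)=x/N$ in $B$ by Newton's theorem. Since $K$ is odd,
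\begin{equation}\label{eq:ball}
\begin{split}
    \int_B\abs{F_{\chi_B}}^2\,\rd x
    &=\frac1N\iint_{B\times B}\ip{x}{K(x-y)}\,\rd x\,\rd y\\
    &=\frac1{2N}\iint_{B\times B}\ip{x-y}{K(x-y)}\,\rd x\,\rd y
    =\frac12\int_BV_{\chi_B}\,\rd x,
\end{split}
\end{equation}
so $\D(\chi_B)=0$.

Now let $f$ be any density. We claim that $\D$ attains its infimum over the densities $g\leq f$. Take a minimizing sequence $g_n=\varphi_nf$ with $0\leq\varphi_n\leq1$. Along a subsequence, $\varphi_n\to\varphi$ weak-$*$ in $L^\infty$, with $0\leq\varphi\leq1$. Put $g=\varphi f$. For each $x$, the functions $K(x-\cdot)f$ and $\abs{x-\cdot}^{2-N}f$ are integrable, so $F_{g_n}(x)\to F_g(x)$ and $V_{g_n}(x)\to V_g(x)$. These sequences are dominated by the bounded functions $\abs{K}*f$ and $V_f$. By dominated convergence,
\[
    f\Big(\frac12V_{g_n}-\abs{F_{g_n}}^2\Big)\longrightarrow f\Big(\frac12V_g-\abs{F_g}^2\Big)\qquad\text{in }L^1.
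\]
Pairing with $\varphi_n$ gives $\D(g_n)\to\D(g)$, which proves the claim.

By Proposition~\ref{prop:remove}, every minimizer is zero or the characteristic function of a ball. The minimum is therefore $0$, and $\D(f)\geq0$. If $\D(f)=0$, then $f$ is itself a minimizer, so it is zero or the characteristic function of a ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:densities} to $f=\chi_\Omega$. This gives \eqref{eq:main} and its equality case.

Statements (i) and (ii) only rewrite \eqref{eq:main}. For $N=2$ we have $\abs{\Cc_\Omega}=2\abs{\nabla u_\Omega}$, and the right-hand side of \eqref{eq:main} is $\abs{\Omega}^2/(8\pi)$. For $N\geq3$ and $y\neq z$, Green's formula gives
\[
    \int_{\R^N}\ip{K(x-y)}{K(x-z)}\,\rd x=-\Gamma(y-z)=\frac{\abs{y-z}^{2-N}}{(N-2)\omega}.
\]
By scaling, $\int\abs{K(x-y)}\abs{K(x-z)}\,\rd x$ is also a finite multiple of $\abs{y-z}^{2-N}$. We may thus integrate over $(y,z)\in\Omega\times\Omega$ and exchange the order of integration. This shows that the right-hand sides of \eqref{eq:main} and (ii) coincide.
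\end{proof}

\section{Other exponents in the plane}\label{sec:plane}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
Let $N=2$. For a density $f$ of mass $m=\int f$, we have $V_f=m/(4\pi)$. Given a strictly increasing function $\Phi\in C^1([0,\infty))$, set
\[
    \D_\Phi(f)=\int_0^m\Phi\Big(\frac{s}{4\pi}\Big)\,\rd s-\int_{\R^2}f\,\Phi(\abs{F_f}^2)\,\rd x.
\]
This vanishes at $f=0$. It also vanishes on discs, since $F_f(x)=x/2$ inside a disc centered at the origin. The derivative of $\D_\Phi$ at $f$ in the direction $h=-f\chi_A$, for measurable $A$, is $\int h\,(P-\psi)\,\rd x$, where
\[
    P=\Phi(V_f)-\Phi(\abs{F_f}^2)
\]
and $\psi$ is given by \eqref{eq:psi} with $X=2f\,\Phi'(\abs{F_f}^2)F_f$.

Suppose that $f\neq0$ is not the characteristic function of a disc. Then $P>0$ by Lemma~\ref{lem:pointwise}, and $P\to\Phi(V_f)-\Phi(0)>0$ at infinity. So Lemma~\ref{lem:dipole} applies, and Proposition~\ref{prop:remove} holds for $\D_\Phi$. A minimizer of $\D_\Phi$ among the densities $g\leq\chi_\Omega$ exists as in the proof of Theorem~\ref{thm:densities}, because the masses converge and $\Phi(\abs{F_{g_n}}^2)$ converges pointwise and boundedly. It follows that $\D_\Phi(\chi_\Omega)\geq0$, that is,
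\[
    \int_\Omega\Phi\Big(\frac{\abs{\Cc_\Omega}^2}{4}\Big)\,\rd A\leq\int_0^{\abs{\Omega}}\Phi\Big(\frac{s}{4\pi}\Big)\,\rd s.
\]

Choose $\Phi(s)=\frac12+\frac1\pi\arctan\big(k(s-t^2/4)\big)$ and let $k\to\infty$. By dominated convergence we obtain \eqref{eq:distribution}. Multiplying \eqref{eq:distribution} by $pt^{p-1}$ and integrating over $t>0$ gives \eqref{eq:Lp}. For a disc, \eqref{eq:distribution} is an equality for all $t$, and so is \eqref{eq:Lp}. Conversely, equality in \eqref{eq:Lp} for one $p$ forces equality in \eqref{eq:distribution} for a.e.\ $t$, and hence in \eqref{eq:Lp} for $p=2$. By Theorem~\ref{thm:main}, $\Omega$ then differs from a disc by a null set.
\end{proof}

\end{document}
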